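\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\title{Fractal percolation as an exception set:\\ permeability, carpets and the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how Mandelbrot's fractal percolation behaves as an exception set for Lipschitz continuity, in every dimension $d\ge2$ and for every retention probability $p$. Below a threshold $p_*$ the limit set can be avoided by almost straight paths. Above $p_*$ it carries a H\"older continuous staircase function. At $p_*$ it carries a continuous staircase function, and yet every H\"older function which is intrinsically Lipschitz on its complement is Lipschitz. The main step is that distinct complementary components never touch, not even at the threshold. In the plane it follows that, for every $p$, each component of the limit set is a point or a Sierpi\'nski carpet, and that the limit set is conformally removable exactly in the subcritical phase.
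\end{abstract}

\section{Introduction}

A continuous function on $\R$ which is locally constant outside a countable closed set is constant. Cantor's staircase shows that countability is needed. Accordingly, by a \emph{staircase function} of a closed set $\Theta\subseteq\R^d$ we mean a nonconstant continuous function $\R^d\to\R$ which is locally constant off $\Theta$. More generally, a map into a metric space is \emph{intrinsically $L$-Lipschitz off $\Theta$} if its values at the ends of any path $\gamma$ in $\R^d\setminus\Theta$ have distance at most $L\,\ell(\gamma)$, where $\ell$ denotes length. Leobacher and Steinicke found the following substitute for countability.

\begin{definition}
A closed set $\Theta\subseteq\R^d$ is \emph{permeable} if for all $x,y\in\R^d$ and $\varepsilon>0$ there is a path $\gamma$ from $x$ to $y$ with $\ell(\gamma)<|x-y|+\varepsilon$ and $\gamma\cap\Theta$ countable. It is \emph{null permeable} if one can achieve $\gamma\cap\Theta\subseteq\{x,y\}$.
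\end{definition}

\begin{theorem}[\cite{LS}]\label{thm:LS}
If $\Theta$ is permeable, then every continuous map on $\R^d$ which is intrinsically $L$-Lipschitz off $\Theta$ is $L$-Lipschitz. In particular, $\Theta$ has no staircase function.
\end{theorem}

Null permeable sets were studied in \cite{KKR}, and a version of permeability for conformal modulus characterizes the compact sets removable for continuous $W^{1,d}$ functions \cite{Nt26}. Whether a given fractal is permeable is often hard to decide. We settle this for the standard random fractal, which is due to Mandelbrot \cite{Ma}.

\begin{definition}
Fix integers $d,N\ge2$ and $p\in(0,1)$. The \emph{cubes of level $n$} are the sets $N^{-n}(z+[0,1]^d)$, $z\in\Z^d$. Each cube of level at least $1$ independently gets a \emph{mark}: it is \emph{retained} with probability $p$ and \emph{removed} otherwise. Let $F_n$ be the union of those level $n$ cubes in $Q_0:=[0,1]^d$ whose ancestors of levels $1,\dots,n$ are all retained. \emph{Fractal percolation} is the compact set $F:=\bigcap_nF_n$. Its \emph{holes} are the components of $\R^d\setminus F$.
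\end{definition}

For $d=2$, Chayes, Chayes and Durrett \cite{CCD} found $p_c\in(0,1)$ such that $F$ is totally disconnected for $p<p_c$ and has nontrivial components with positive probability for $p\ge p_c$; see \cite{CCGS,BC} for $d\ge3$. Leobacher, Rajala, Steinicke and Thuswaldner \cite[Section 1.2]{LRST} note that $F$ is null permeable for $p\le1/N$, and ask what happens for larger $p$. Balka, Buczolich and Elekes \cite{BBE} studied, for $d=2$, the Hausdorff dimension of the sets needed to cut $F$.

The closest earlier work is that of Liu and Zhuang \cite[Section 2]{LZ}, also for $d=2$. They show that holes do not touch for all $p$ outside an unspecified countable set, and deduce that for $p>p_c$ the set $F$ contains a Sierpi\'nski carpet with positive probability. Their argument varies $p$, and they leave the critical case open. For the planar Brownian loop soup the analogous critical statement is known through conformal invariance \cite{SW}, which is not available here.

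Our main result, Theorem \ref{thm:main}, gives a threshold $p_*\in(0,1)$, equal to $p_c$ when $d=2$, with three different kinds of behaviour.
\begin{itemize}
\item For $p<p_*$, the set $F$ is null permeable.
\item For $p=p_*$, it has a staircase function, so it is not permeable. Nevertheless almost straight paths cross it in sets of Hausdorff dimension $0$, and the conclusion of Theorem \ref{thm:LS} holds for all H\"older maps.
\item For $p>p_*$, it has a H\"older continuous staircase function.
\end{itemize}

Section \ref{sec:bar} treats $p\neq p_*$ by classical percolation methods. In Section \ref{sec:holes} we prove that holes never touch (Theorem \ref{thm:holes}), and that in the plane every nontrivial component of $F$ is a Sierpi\'nski carpet (Theorem \ref{thm:carpet}). Section \ref{sec:crit} shows that the critical set is thin nonetheless, and draws consequences for conformal removability.

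Both statements about $p_*$ rest on Lemma \ref{lem:branch}. The places where two holes come close form a multitype branching process. The lemma says that if its mean is unbounded, then it survives within a set of types of bounded complexity. This takes the place of the arm separation estimates of planar percolation, and works in all dimensions.

\section{Barriers and the subcritical phase}\label{sec:bar}

Lengths and $|x-y|$ are Euclidean. Diameters, distances to sets and open balls $B(x,r)$ refer to the maximum norm $\|\cdot\|$. A cube $Q$ has side $|Q|$, and $tQ$ is the concentric closed cube of side $t|Q|$. We use the inequalities of Harris and of van den Berg and Kesten as in \cite[Chapter 2]{Gr}.

Let $F^{(n)}$ be the limit set obtained by starting from all level $n$ cubes of $\R^d$ and using only marks of levels greater than $n$. Then $F\subseteq F^{(0)}\subseteq F^{(1)}\subseteq\cdots$, and $F^{(n)}$ has the law of $N^{-n}F^{(0)}$. Moreover,
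\begin{equation}\label{eq:hit}
\PP(F^{(0)}\cap D\ne\emptyset)\le2^dp^k\qquad\text{if }\diam D<N^{-k}.
\end{equation}
So almost surely these sets are Lebesgue null and contain no rational point.

\begin{definition}[Cost]
Let $s\in[0,1)$ and let $G\subseteq\R^d$ be open. For $s>0$, the \emph{$s$-cost} of a path $\gamma$ in $G$ is the infimum of $\sum_i(\diam D_i)^s$ over all countable covers of $\gamma\setminus G$ by sets $D_i$. The $0$-cost is $0$ if $\gamma\subseteq G$ and $1$ otherwise. Let $\delta_G(x,y)$ be the infimum of the costs of all paths in $\R^d$ from $x$ to $y$. If no $G$ is named, we mean $G=\R^d\setminus F^{(0)}$.
\end{definition}

For $s>0$, $\delta_G$ is a pseudometric with $\delta_G(x,y)\le\|x-y\|^s$. For $s=0$ it vanishes exactly on pairs in the same component of $G$. By compactness, a strict upper bound on a cost is witnessed by finitely many removed cubes, which takes care of measurability.

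\begin{lemma}\label{lem:jumps}
Let $s>0$ and let $\gamma$ have cost less than $t$ in $G$. Then the convex hull of $\gamma$ contains a polygonal chain with the same ends and no greater length which lies in $G$, except for finitely many segments $I_i$ (\emph{jumps}) with $\sum_i(\diam I_i)^s<t$.
\end{lemma}

\begin{proof}
Cover $\gamma\setminus G$ by finitely many open sets $D_i$ with $\sum(\diam D_i)^s<t$. Follow $\gamma$. Whenever it is about to leave $G$, it lies in some $D_i$, and we jump to its last point in $\overline{D_i}$. Each $i$ is used at most once. Replace the remaining arcs by inscribed polygonal chains in $G$.
\end{proof}

\begin{definition}[Barriers]
Property $(\mathrm B_s)$ holds at $p$ if, for every bounded set $D$ and every $r>0$, with positive probability the $s$-costs of all paths in $D$ of diameter at least $r$ are bounded away from $0$. We set
\[
p_*:=\inf\{p\colon(\mathrm B_0)\text{ holds at }p\}.
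\]
\end{definition}

\begin{remark}\label{rem:barrier}
Property $(\mathrm B_s)$ is preserved when $p$ increases. If it holds, then each level $n$ cube $Q\subseteq F_n$ has a fixed positive conditional probability that $F$ forms such a barrier for paths in $\frac12Q$ of diameter at least $|Q|/4$. By L\'evy's zero-one law, almost surely on $\{F\ne\emptyset\}$ there are $x\in Q_0\setminus F$ and $x_0\notin Q_0$ with $\delta_{\R^d\setminus F}(x,x_0)>0$.
\end{remark}

The next proof uses the steering idea of Grimmett and Marstrand \cite{GM}.

\begin{lemma}\label{lem:steer}
If $(\mathrm B_s)$ fails, then almost surely $0$ and $e_1=(1,0,\dots,0)$ are joined in $B(0,2)$ by paths of arbitrarily small $s$-cost.
\end{lemma}

\begin{proof}
Suppose that for some $0<\rho<R$, with positive probability, the costs of the paths from $B(0,\rho)$ to $\partial B(0,R)$ are bounded away from $0$. Take $j$ with $N^{-j}<\rho$. The same then holds for the larger set $F^{(j)}$, hence for $F^{(j+k)}$ and the balls of radii $\rho N^{-k}$ and $RN^{-k}$ about any point of $N^{-j-k}\Z^d$. The inner balls cover $\R^d$. Choose $2RN^{-k}<r$, apply Harris' inequality to finitely many of these events, and retain all cubes of level at most $j+k$ that meet $D$. This gives $(\mathrm B_s)$.

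So there are no such $\rho,R$. Since a neighbourhood of $0$ misses $F^{(0)}$, there are almost surely arbitrarily cheap paths in $\overline{B(0,R)}$ from $0$ to $\partial B(0,R)$. The coordinate hyperplanes cut the faces of this ball into $d2^d$ congruent pieces. By symmetry and Harris' inequality, each piece is almost surely reached by arbitrarily cheap paths. By scaling, and since $F^{(0)}\subseteq F^{(j)}$, this holds simultaneously for all rational $R$ and with any vertex of a cube in place of $0$.

Start from a vertex of norm less than $2R$ and make $d$ such steps. In step $i$, choose the piece so that coordinate $i$ moves by $R$ and the others by at most $R$, all in the direction of $0$. After each step pass to a nearby vertex, at arbitrarily small cost. We stay in $B(0,3.1R)$ and arrive at a vertex of norm less than $1.2R$. Begin at $e_1$ with $R=0.6$, and multiply $R$ by $0.6$ after each round. After finitely many rounds we reach a ball about $0$ that misses $F^{(0)}$.
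\end{proof}

We need the following combination of the theorems of Liggett, Schonmann and Stacey \cite{LSS} and of Deuschel and Pisztora \cite{DP}.

\begin{theorem}\label{thm:DP}
For every $\theta>0$ and every finite range of dependence there are $\eta_0,c,C>0$ with the following property. In any bond percolation on $\Z^d$ with this range and with edge probabilities at least $1-\eta_0$, the open edges of a box of side $m$ have a cluster containing all but a fraction $\theta$ of its vertices, with probability at least $1-Ce^{-cm}$.
\end{theorem}

Let $\cA$ be an event determined by the marks of the cubes that meet $B(0,3)$. For each edge of the grid $N^{-n}\Z^d$, fix a similarity that maps $[0,e_1]$ to this edge and $\Z^d$ onto the grid. Call the edge \emph{good} if the corresponding image of $\cA$ occurs.

\begin{lemma}\label{lem:net}
There is $\eta_0=\eta_0(N,d)>0$ such that the following holds if $\PP(\cA)\ge1-\eta_0$. For bounded $D$ there is a random $n_0$, with $\PP(n_0>n)\to0$ uniformly in $\cA$, such that for $n\ge n_0$ any $x,y\in D$ with $\|x-y\|\le N^{-n}$ are joined by a path which, apart from its ends, consists of good edges of levels $k\ge n$, with at most $Ck^{2d}$ edges of level $k$.
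\end{lemma}

\begin{proof}
For a level $k$ cube $Q$ put $\Lambda(Q):=(2k^2+1)Q$. By Theorem \ref{thm:DP} and a union bound there is $n_0$ as stated such that, for $k\ge n_0$ and $Q$ meeting $D$, the good level $k$ edges in $\Lambda(Q)$ have a cluster of density at least $1-\theta$. Let $Q'$ be a child of $Q$, or a level $k$ cube within distance $N^{-k}$ of $Q$. For large $k$, the common vertices of $\Lambda(Q)$ and $\Lambda(Q')$ form a fixed positive fraction of both vertex sets. So the two clusters intersect if $\theta$ is small. Follow these clusters along nested cubes shrinking to $x$ and to $y$.
\end{proof}

\begin{lemma}\label{lem:straight}
Suppose that for some $M$, with probability at least $1-\eta_0$, the points $0$ and $e_1$ are joined in $B(0,3)$ by paths of length less than $M$ and arbitrarily small $s$-cost. Then almost surely, for all $x,y\in\R^d$ and $\varepsilon>0$, some path from $x$ to $y$ has length less than $|x-y|+\varepsilon$ and, disregarding its ends, cost less than $\varepsilon$.
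\end{lemma}

\begin{proof}
By Lemma \ref{lem:net}, for large $n$ any two points of a bounded set at distance at most $N^{-n}$ are joined by arbitrarily cheap detours of length at most $CMn^{2d}N^{-n}$. So it suffices to treat rational $x,y$. Divide $[x,y]$ into $O(N^n)$ equal pieces of length less than $N^{-n}$. Their ends are not in $F^{(0)}$. Replace each piece that meets $F^{(0)}$ by a detour. By \eqref{eq:hit} the expected number of these pieces is $O(p^nN^n)$, so the added length tends to $0$ almost surely.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $p<p_*$. Almost surely $F$ is null permeable, and $W^{1,q}(\R^d\setminus F)=W^{1,q}(\R^d)$ for all $1<q<\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:steer} we can choose $M>1$ so that the following event $\cA$ has probability at least $1-\eta_0$: some path from $0$ to $e_1$ of length less than $M$ has its $1/M$-neighbourhood in $B(0,3)\setminus F^{(0)}$. Lemma \ref{lem:straight} with $s=0$ gives null permeability.

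Let $u\in W^{1,q}(\R^d\setminus F)$; by truncation we may assume that $u$ is bounded. For a level $n$ vertex $v$, let $\bar u(v)$ be the mean of $u$ over $B(v,N^{-n}/M)$. If the edge $[v,w]$ is good, or has distance more than $N^{-n}$ from $F$, then integration over translates of a path gives
\[
|\bar u(v)-\bar u(w)|\le CN^{n(d-1)}\int_{B(v,4N^{-n})}|\nabla u|.
\]
Set $u_n:=\bar u(v_Q)$ on each level $n$ cube $Q$. Here $v_Q$ lies in the large cluster of $\Lambda(Q)$ if $Q$ is within distance $4n^2N^{-n}$ of $F$, and is a corner of $Q$ otherwise. For adjacent cubes, the vertices $v_Q$ are linked by $O(n^{2d})$ nearby edges of the above kinds, and by $O(1)$ edges if both are corners.

Hence the total variation of $u_n$ in a ball is at most $C\int|\nabla u|$ over a slightly larger ball, plus $n^C\int_{V_n}|\nabla u|$, where $V_n$ is the $Cn^2N^{-n}$-neighbourhood of $F$. Almost surely $V_n$ has volume at most $n^Cp^n$ for large $n$, so the last term tends to $0$ by H\"older's inequality. As $u_n\to u$ in $L^1_{\rm loc}$, the distributional gradient of $u$ is bounded by $C|\nabla u|\,dx$.
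\end{proof}

Part (ii) below is a finite size argument of the kind used in \cite{CCD,BC}. Part (iii) is the familiar test of a set against an independent percolation, cf.\ \cite{Pe,BBE}.

\begin{proposition}\label{prop:threshold}
\textup{(i)} $0<p_*<1$. \textup{(ii)} $(\mathrm B_0)$ holds at $p_*$. \textup{(iii)} If $0<s<1$ and $N^s\le p/p_*$, then $(\mathrm B_s)$ holds at $p$.
\end{proposition}

\begin{proof}
(i) For $p\le N^{-d}$ the limit set is empty. Let $x_m$ be the probability that the union of the removed cubes of levels $1,\dots,m$ contains a path from $Q_0$ to $\partial(3Q_0)$. Unless a cube of level at most $3$ meeting $3Q_0$ is removed, such a path produces two independent scaled copies of this event, at the level $3$ cubes containing its ends. Thus $x_m\le C(1-p)+Cx_{m-3}^2$, with $x_m=0$ for $m\le0$. For $p$ near $1$ we get $\sup_m x_m<1$, and $(\mathrm B_0)$ follows from Lemma \ref{lem:steer}.

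(ii) The probability that $0$ and $e_1$ are joined in $B(0,3)\setminus F^{(0)}$ is an increasing limit of polynomials in $p$. If $(\mathrm B_0)$ failed at $p_*$, it would equal $1$ there, and hence exceed $1-\eta_0$ at some $p>p_*$. Then Lemma \ref{lem:straight} would contradict $(\mathrm B_0)$ at $p$.

(iii) Otherwise $0$ and $e_1$ are almost surely joined in $B(0,2)$ by a path of $s$-cost less than any given $t$. Remove each cube independently once more, with probability $1-p_*/p$. This produces the model with parameter $p_*$. Since $(p_*/p)^k\le N^{-sk}$, estimate \eqref{eq:hit} shows that the path meets the new limit set with conditional probability at most $Ct$. Letting $t\to0$ contradicts (ii).
\end{proof}

\section{Holes of fractal percolation never touch}\label{sec:holes}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:holes}
For every $p\in(0,1)$, almost surely $F$ has this property:
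\begin{enumerate}[\upshape(U)]
\item[\textup{(U)}] For all $r,\varepsilon>0$ there is $\rho>0$ such that any two points at distance less than $\rho$, each lying in a hole of diameter at least $r$, are joined by a path of diameter less than $\varepsilon$ that misses the set.
\end{enumerate}
In particular, distinct holes have disjoint closures, and only finitely many holes have diameter at least $r$.
\end{theorem}

The tools will be needed again for positive $s$. So, up to and including Lemma \ref{lem:branch}, we fix any $s\in[0,1)$ and assume $(\mathrm B_s)$.

\begin{definition}[Core, collar, state]
Let $Q$ have level $n$. Its \emph{core} consists of the marks of the cubes of level greater than $n$ in $3Q$. Its \emph{collar} $\xi$ consists of the marks of the remaining cubes of level greater than $n$ in $5Q$. Put $A(Q):=\inter(5Q)\setminus3Q$. A path in $A(Q)$ is \emph{long} if its diameter is at least $|Q|/8$.

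A \emph{state} $\sigma$ labels each level $n$ cube in $5Q$ as \emph{void}, \emph{live} or \emph{solid}; the last label is allowed only if $s>0$. Children inherit the label of their parent, except that a removed child of a live cube is void. The open set $G=G(Q,\sigma)$ consists of those $x\in\inter(5Q)$ for which, at some level, all cubes containing $x$ are void.
\end{definition}

If $Q'\subsetneq Q$, then $5Q'\subseteq3Q$. The state $\sigma$ induces a state $\sigma'$ of $Q'$, and $G(Q',\sigma')=G\cap\inter(5Q')$. The collar and core of $Q'$ belong to the core of $Q$. Hence \emph{the collars of nested cubes are independent}. We identify data at different cubes by scaling and translation.

By $(\mathrm B_s)$ there is $c_0\in(0,1)$ such that, with positive probability, all long paths have cost at least $c_0|Q|^s$ in $\R^d\setminus F^{(n)}$.

\begin{lemma}\label{lem:gates}
For every state and almost every collar there is a finite set of points of $G\cap A(Q)$, called \emph{gates} and depending only on $(\sigma,\xi)$, such that every long path of cost less than $c_0|Q|^s$ in $G$ meets a component of $G\cap A(Q)$ that contains a gate.
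\end{lemma}

We then say that the path \emph{passes} that gate.

\begin{proof}
Call a finite family of removed collar cubes a \emph{witness} if some long path has cost less than $c_0|Q|^s$ in the interior of their union. A witness exists with probability $\beta<1$. By the van den Berg--Kesten inequality, $k$ disjoint witnesses exist with probability at most $\beta^k$. So a maximal collection of disjoint witnesses, chosen greedily in a fixed order, is almost surely finite. The gates are the centres of the void cubes in this collection and of the void level $n$ cubes outside $\inter(3Q)$.

Let $\gamma$ be as in the statement. Cover $\gamma\setminus G$ by open sets $D_i$ with $\sum(\diam D_i)^s<c_0|Q|^s$. The compact set $\gamma\setminus\bigcup D_i\subseteq G$ lies in the interior of a union of finitely many maximal void cubes, each of which meets it. Either one of these has level $n$, or they form a witness, which shares a cube with our collection. In both cases $\gamma$ passes a gate.
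\end{proof}

Let $\Pi$ be the partition of the gates given by the relation $\delta_G=0$.

\begin{lemma}\label{lem:glue}
Let $Q_1,\dots,Q_j\subsetneq Q$ have the same level, and let the cubes $5Q_i$ have disjoint interiors. Give them their induced states and partitions $\Pi_i$, and put $G':=G\setminus\bigcup3Q_i$. Let each of $x,y\in G$ be a gate of some $Q_i$ or lie outside $\bigcup\frac72Q_i$. Then $\delta_G(x,y)=0$ if and only if $x$ and $y$ are linked by a finite chain of gates of the $Q_i$, in which consecutive points have $\delta_{G'}=0$ or lie in one class of some $\Pi_i$.
\end{lemma}

\begin{proof}
Sufficiency is clear. For necessity, put $G_i:=G\cap\inter(5Q_i)$. Take a path from $x$ to $y$ whose cost is less than $c_0|Q_1|^s$, and less than all positive values of $\delta_{G'}$ and the $\delta_{G_i}$ among $x$, $y$ and the gates. The path makes finitely many crossings between some $3Q_i$ and $\partial(\frac72Q_i)$. Each crossing contains a long path, so it passes a gate; cut it there. Every resulting piece misses all the $3Q_i$ or stays in one $\frac72Q_i$. Its cost in $G'$, respectively $G_i$, is therefore its cost in $G$. So the corresponding two points of the chain are at distance $0$.
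\end{proof}

\begin{definition}[Types]
A \emph{type} is a tuple $\tau=(\sigma,\xi,\Pi,a,b)$, where $\Pi$ is a partition that has positive probability given $(\sigma,\xi)$, and $a,b$ are gates in different classes. It \emph{occurs} at $Q$ if $Q$ has collar $\xi$ and the state $\sigma$ yields the partition $\Pi$. Let $\PP_\tau$ be the law of the core conditioned on $\Pi$, given $(\sigma,\xi)$.

Let $\tau$ occur at $Q$, and let $\tau'=(\sigma',\xi',\Pi',a',b')$ occur at $Q'\subsetneq Q$. We call $\tau'$ a \emph{descendant} of $\tau$, \emph{carried} by $Q'$, if $\sigma'$ is the induced state and $\delta_G(a,a')=\delta_G(b,b')=0$.
\end{definition}

Each collar belongs to finitely many types. Descendants of descendants are descendants. Two further properties will be used constantly.
\begin{itemize}
\item[(I)] \emph{Interpolation.} If $Q''$ carries a descendant $\tau''$ of $\tau$ and $Q''\subsetneq Q'\subsetneq Q$, then $Q'$ carries a descendant of $\tau$ from which $\tau''$ descends. Indeed, cheap paths from $a''$ to $a$ pass a gate of $Q'$ before leaving $5Q'$, and one of the finitely many gates serves for arbitrarily cheap paths. The same applies to $b''$ and $b$.
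\item[(M)] \emph{Markov property.} In the setting of Lemma \ref{lem:glue}, let $\cG$ be generated by the $\Pi_i$ and all marks outside the cores of the $Q_i$. By that lemma, $\Pi$ and the descendants carried by the $Q_i$ are $\cG$-measurable. Hence under $\PP_\tau$, given $\cG$, these cores are independent, and the $i$-th is conditioned only on $\Pi_i$.
\end{itemize}
The subcubes of $Q$ of a given level split into at most $5^d$ \emph{families} to which (M) applies, according to their position modulo $5$.

Put $\eta:=(4N^d)^{-2}$. We will repeatedly choose a set $\cR$ of collars of probability at least $1-\eta$, and call a cube \emph{regular} if its collar is in $\cR$. For small $\lambda>0$, the following holds with probability close to $1$:
\begin{equation}\label{eq:lambda}
\PP(\Pi\mid\sigma,\xi)\ge\lambda\quad\text{for all types with collar }\xi.
\end{equation}

A measurable set $\cH$ of types is \emph{hereditary} if every $\tau\notin\cH$ has, $\PP_\tau$-almost surely, no descendant in $\cH$. Taking $Q=Q_0$, let $Z_n(\cH)$ be the number of level $n$ cubes that carry a descendant in $\cH$.

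\begin{lemma}\label{lem:branch}
Let $\cH$ be hereditary, and suppose that $\sup_n\EE_\tau Z_n(\cH)=\infty$ for all $\tau\in\cH$. Then almost every collar belongs to no type in $\cH$.
\end{lemma}

\begin{proof}
Suppose that the collars of the types in $\cH$ have probability $\mu>0$, and put $\eta':=\min(\eta,\mu)/4$. Choose $\lambda$ so that the set $\cR_0$ defined by \eqref{eq:lambda} has probability at least $1-\eta'$.

\smallskip\noindent\textit{Step 1:} Let $\cR\subseteq\cR_0$ be any set of probability at least $1-\eta$, and let $\cH_\cR$ consist of the types in $\cH$ with collar in $\cR$. If a level $n$ cube carries a descendant in $\cH$, then by (I) and heredity so do its ancestors of levels $1,\dots,n$. Sort these cubes by the level $k$ of their last regular ancestor, if there is one. By (M), the core of that ancestor has conditional density at most $1/\lambda$. Without conditioning, the expected number of chains of $n-k$ irregular cubes below it is at most $(N^d\eta)^{n-k}\le2^{k-n}$. Thus
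\[
\EE_\tau Z_n(\cH)\le\frac1{\PP(\Pi\mid\sigma,\xi)}+\frac1\lambda\sum_{k=1}^n2^{k-n}\,\EE_\tau Z_k(\cH_\cR).
\]
So for each $\tau\in\cH$ there is a number $n(\tau)$, \emph{not depending on $\cR$}, such that $\EE_\tau Z_k(\cH_\cR)\ge2\cdot5^d$ for some $k\le n(\tau)$.

\smallskip\noindent\textit{Step 2:} We now choose $\cR$. Take $J$ so large that, outside a set of collars of probability $\eta'$, all types in $\cH$ have $n(\tau)\le J$. Put $u:=N^{-2dJ}$.

For $s=0$, call an occurrence of $\tau$ \emph{tame} if, for every descendant at most $J$ levels below it, $a$ is joined to $a'$ and $b$ to $b'$ in the part of $G$ created within $J'$ levels. Take $J'$ so large that, outside a set of collars of probability $\eta'$, all types have $\PP_\tau(\text{not tame})\le u/2$. For $s>0$ call every occurrence tame. Let $\cR$ be $\cR_0$ without the two exceptional sets. Then Step 1 applies, and $\cH_\cR\ne\emptyset$.

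\smallskip\noindent\textit{Step 3:} A \emph{line} of length $g$ is a sequence $\tau_0,\dots,\tau_g$ in which, for $i<g$, the occurrence of $\tau_i$ is tame and $\tau_{i+1}$ is a descendant at most $J$ levels below it. Let $q_g$ be the supremum over $\tau\in\cH_\cR$ of the $\PP_\tau$-probability that no line of length $g$ starts at $\tau$. Then $q_0=0$.

For each such $\tau$, Step 1 provides a family of level at most $J$ in which the number $X\le N^{dJ}$ of cubes carrying a descendant in $\cH_\cR$ has mean at least $2$. If $q_{g-1}\le1-u$, then by (M) the probability in question is at most
\[
\frac u2+\EE_\tau(1-u)^X\le\frac u2+1-2u+\frac{u^2N^{2dJ}}2=1-u.
\]
By induction, for $\tau\in\cH_\cR$ there are lines of every length with $\PP_\tau$-probability at least $u$.

\smallskip\noindent\textit{Step 4:} We show that $\delta_G(a,b)=0$ almost surely on this event, contrary to the definition of a type. For $s>0$ this holds because $\delta_G(a,b)\le(5|Q'|)^s$ whenever $Q'$ carries a descendant.

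For $s=0$, tameness gives infinitely many $m$ for which, in the part of $G$ created by level $m$, both $a$ and $b$ are joined to $\inter(5Q')$ for some $Q'\subsetneq Q_0$ of level $m-J'$. Removing all level $m+1$ cubes in $5Q'$ would join $a$ to $b$. For the unconditioned core this has a conditional probability bounded below independently of $m$. By L\'evy's zero-one law, $a$ and $b$ are joined almost surely on our event. This transfers to $\PP_\tau$ by absolute continuity.
\end{proof}

For the rest of the section $s=0$. Let $U_a$ be the component of $G$ containing a gate $a$. The \emph{contact set} of a type occurring at $Q$ is
\[
T:=Q\cap\overline{U_a}\cap\overline{U_b}.
\]

\begin{lemma}\label{lem:finite}
Assume $(\mathrm B_0)$. For every type $\tau$, $\PP_\tau$-almost surely $T$ is empty or infinite.
\end{lemma}

\begin{proof}
\textit{Step 1: A single contact is never forced.} Fix $\sigma,\xi,\Pi$, a closed set $H$ with $Q\subseteq H\subseteq4Q$, and disjoint unions $\alpha,\beta$ of classes of $\Pi$. Put $U_\alpha:=\bigcup_{a\in\alpha}U_a$ and $T':=H\cap\overline{U_\alpha}\cap\overline{U_\beta}$. Suppose that, with positive probability, the partition is $\Pi$ and $T'$ is a single point $x\in Q$. We claim that, with positive probability, the partition is $\Pi$ and $T'=\emptyset$.

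The connections required by $\Pi$ use only a finite set $\cW$ of removed core cubes. Choose concentric rational balls $x\in D\subsetneq D'$ with $\overline{D'}\subseteq\inter(3Q)$, so small that all cubes of $\cW$ and all void cubes of $\sigma$ that meet $\overline{D'}$ contain $x$. Call these cubes \emph{special}. By countability we may fix $\cW,D,D'$ so that all this happens with positive probability.

Condition on $\cW$ being removed, and consider two events. The first is that gates of different classes of $\Pi$ are not connected and $T'\subseteq D$. The second is that every path in $\overline{D'}$ from $D$ to $\partial D'$ meets $F^{(n)}$, computed as if $\cW$ were retained. Both have positive probability, the second by $(\mathrm B_0)$, and both are preserved by retaining more cubes. By Harris' inequality they occur together with positive probability.

In that case the partition is $\Pi$. If $T'\ne\emptyset$, then $U_\alpha$ and $U_\beta$ both contain paths from $D$ to $\partial D'$, so each meets a special cube. The special cubes have a common point in $D$, hence a common rational point in $D$, and this almost surely lies in $G$. Then $U_\alpha\cap U_\beta\neq\emptyset$, which is impossible. The claim follows.

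\smallskip\noindent\textit{Step 2:} Let $Q=Q_0$, let $1\le k<\infty$ and put $E:=\{\#T=k\}$. Take a family $(Q_i)$ of level $n$, with $\cG$ as in (M). Then
\[
\#T=\#\Big(T\setminus\bigcup_i4Q_i\Big)+\sum_iY_i,\qquad Y_i:=\#(T\cap4Q_i).
\]
The first term is $\cG$-measurable by Lemma \ref{lem:glue}. A path in $G$ from $\frac92Q_i$ to $a$ or $b$ passes a gate of $Q_i$ before leaving $5Q_i$. So $T\cap4Q_i$ is the set $T'$ of Step 1 for $Q_i$, where $H=Q_0\cap4Q_i$ and $\alpha,\beta$ are the gates connected to $a,b$. Given $\cG$, the $Y_i$ are therefore independent, and the law of $Y_i$ belongs to a finite list determined by the collar of $Q_i$.

Call a collar regular if each law on its list is a point mass or has no atom larger than $1-\varepsilon$. For small $\varepsilon$ this has probability at least $1-\eta$. Suppose that $Q_i$ is regular and $T\cap4Q_i$ is a single point of $Q_i$. By Step 1, the conditional law of $Y_i$ is almost surely not a point mass, and so $\PP_\tau(E\mid\cG)\le1-\varepsilon$. But $\cG$ contains all marks up to level $n$, so $\PP_\tau(E\mid\cG)\to1_E$ in $L^2$ as $n\to\infty$, uniformly over the families. On $E$ the points of $T$ are isolated. Hence
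\begin{equation}\label{eq:rare}
\PP_\tau\big(E,\text{ and a regular level $n$ cube in $Q_0$ meets }T\big)\to0.
\end{equation}
On the other hand, the $\PP_\tau$-probability that some level $n$ cube in $Q_0$ has at least $n/2$ irregular ancestors of levels $1,\dots,n$ is at most $C(\tau)N^{dn}2^n\eta^{n/2}\to0$. So, with probability tending to $1$, on $E$ a regular cube meets $T$ at half of the first $n$ levels at least. Averaging \eqref{eq:rare} over these levels gives $\PP_\tau(E)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:holes}}]
For $p<p_*$ apply Theorem \ref{thm:sub}. Let $p\ge p_*$, so that $(\mathrm B_0)$ holds, and put $\cH:=\{\tau\colon\PP_\tau(T\ne\emptyset)>0\}$. The contact set of a descendant is contained in $T$, so $\cH$ is hereditary by (M). The argument for (I) shows that every subcube containing a point $x\in T$ carries a descendant whose contact set contains $x$. Almost surely this descendant is in $\cH$. By Lemma \ref{lem:finite}, $Z_n(\cH)\to\infty$ almost surely on $\{T\ne\emptyset\}$. So Lemma \ref{lem:branch} applies: almost surely, for all cubes and states, all contact sets are empty.

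If (U) failed, there would be $x_j,y_j\to x$, in holes of diameter at least $r$, that are not joined off $F$ by paths of diameter less than $\varepsilon$. Take $Q\ni x$ with $5|Q|<\min(r,\varepsilon)$, and the state for which $G=\inter(5Q)\setminus F$. For large $j$, the components of $x_j$ and $y_j$ in $G$ are distinct and contain long paths, hence gates. Along a subsequence these gates are fixed, and then $x$ is a contact point.
\end{proof}

\begin{corollary}\label{cor:stair}
Let $p\ge p_*$. Almost surely on $\{F\ne\emptyset\}$, the set $F$ has a staircase function.
\end{corollary}

\begin{proof}
The closures of the holes in the sphere $\R^d\cup\{\infty\}$ are disjoint, and their diameters tend to $0$. Collapsing each to a point is therefore an upper semicontinuous decomposition, with a compact Hausdorff quotient. There are at least two holes by Remark \ref{rem:barrier}. Separate two of them by Urysohn's lemma.
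\end{proof}

We use three facts about the two-sphere. Distinct components of a compact set are separated by a Jordan curve that misses the set. A simply connected, uniformly locally connected domain with more than one boundary point is a Jordan domain. For these see \cite[Chapter VI]{Ne}. Finally, by Whyburn's theorem \cite{Wh}, a compact set with empty interior is homeomorphic to the Sierpi\'nski carpet if its complementary components are infinitely many Jordan domains with disjoint closures and diameters tending to $0$.

\begin{theorem}\label{thm:carpet}
Let $d=2$ and $p\in(0,1)$. Almost surely, every component of $F$ is a point or is homeomorphic to the Sierpi\'nski carpet.
\end{theorem}

\begin{proof}
Let $K$ be a component with more than one point. We show that $K$ inherits (U). Let $x,y$ be close points in components of $\R^2\setminus K$ of diameter at least $r$. We may assume that $[x,y]$ meets $K$. Take a path $\alpha$ from $x$ that misses $K$ and has diameter at least $r/3$. Some relatively open and closed subset of $F$ contains $K$ and misses $\alpha$, so $K$ is a component of $F\cup\alpha$. Hence a Jordan curve missing $F\cup\alpha$ separates $K$ from $\alpha$.

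This curve lies in a hole of $F$ of diameter at least $r':=\min(r/3,\diam K)$. It meets $[x,y]$ at a point $x'$ with $[x,x']\cap K=\emptyset$. Define $y'$ in the same way. Property (U) for $F$, with $r'$ in place of $r$, joins $x'$ to $y'$ by a small path off $F$. This proves (U) for $K$.

The complementary components of $K$ in the sphere are simply connected. By (U) they are uniformly locally connected, hence Jordan domains, and they have disjoint closures and diameters tending to $0$. Since $K$ has empty interior and the sphere is connected, there are infinitely many of them. Whyburn's theorem applies.
\end{proof}

\section{The critical set as an exception set}\label{sec:crit}

We can now state the complete result.

\begin{theorem}\label{thm:main}
Let $d,N\ge2$. The following statements hold almost surely on $\{F\ne\emptyset\}$.
\begin{enumerate}[\upshape(i)]
\item If $p<p_*$, then $F$ is null permeable.
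\item If $p=p_*$, then $F$ has a staircase function and is not permeable. However, any $x,y\in\R^d$ are joined by paths $\gamma$ with $\ell(\gamma)$ arbitrarily close to $|x-y|$ and $\dim_H(\gamma\cap F)=0$. Every locally H\"older continuous map from $\R^d$ to a metric space which is intrinsically $L$-Lipschitz off $F$ is $L$-Lipschitz.
\item If $p>p_*$, then $F$ has an $s$-H\"older staircase function for every $s\in(0,1)$ with $N^s\le p/p_*$.
\end{enumerate}
\end{theorem}

What is missing is a converse of Proposition \ref{prop:threshold}(iii): a barrier with $s>0$ survives a small decrease of $p$. In the next two lemmas we fix $s\in(0,1)$, assume $(\mathrm B_s)$, and use the notions of Section \ref{sec:holes} for this $s$.

\begin{lemma}\label{lem:growth}
Let $Z_n^*$ be the number of level $n$ cubes that carry a descendant of some type occurring at $Q_0$. Then $\sum_nz^{-n}\,\EE Z_n^*<\infty$ for every $z>1$.
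\end{lemma}

\begin{proof}
For a type $\tau$ occurring at a cube, let $V(\tau)$ be the sum of $z^{-j}$ over all cubes that carry a descendant, where $j$ is the difference of levels. By (M), the set $\cH:=\{\tau\colon\EE_\tau V(\tau)=\infty\}$ is hereditary. Call a collar regular if \eqref{eq:lambda} holds and the sum of $\EE_\tau V(\tau)$ over its types $\tau\notin\cH$ is at most $1/\lambda$. For small $\lambda$ this has probability at least $1-\eta$. Define
\[
Y(Q):=\sum_K\Big(1+1_{\{K\text{ regular}\}}\sum_{\tau'\notin\cH\text{ occurring at }K}V(\tau')\Big),
\]
where $K$ runs over the proper subcubes of $Q$ with no regular cube strictly between $K$ and $Q$. This depends only on the core of $Q$. By the independence of nested collars,
\[
\EE Y(Q)\le(1+1/\lambda)\sum_{j\ge1}N^{dj}\eta^{j-1}<\infty.
\]

By (I), any descendant of $\tau$ ends a chain of successive descendants, one at each level. Cut this chain at its last member that is regular and in $\cH$, or at $Q_0$ if there is none. The next regular member, if any, is not in $\cH$. Therefore
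\begin{equation}\label{eq:cut}
V(\tau)\le Y(Q_0)+\sum_{k\ge1}z^{-k}\sum_{Q'}\big(1+Y(Q')\big),
\end{equation}
where $Q'$ runs over the regular level $k$ cubes carrying a descendant in $\cH$. By (M) and \eqref{eq:lambda},
\[
\EE_\tau V(\tau)\le C(\tau)+C\sum_kz^{-k}\,\EE_\tau Z_k(\cH).
\]
So $\EE_\tau Z_k(\cH)$ is unbounded for $\tau\in\cH$. By Lemma \ref{lem:branch}, almost surely no type in $\cH$ occurs anywhere. The argument for \eqref{eq:cut}, applied to all types at $Q_0$ at once, now gives $\sum_nz^{-n}Z_n^*\le Y(Q_0)$.
\end{proof}

Let $h\ge4$, and let $Q'\subset Q''\subset Q$ have levels $n+h$, $n+h-3$ and $n$. Given a state of $Q$, let $G^\circ\subseteq G$ be obtained by retaining all cubes of level greater than $n+h$ in $5Q'$. Let $E(Q,Q')$ be the event that, for some state, there are gates $a,b$ of $Q$ and $a',b'$ of $Q''$ with
\[
\delta_{G\setminus3Q''}(a,a')=\delta_{G\setminus3Q''}(b,b')=0,\qquad\delta_{G^\circ}(a,b)>0.
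\]
This event involves neither the collar nor the core of $Q'$.

\begin{lemma}\label{lem:arms}
For large $h$ we have $\sum_{Q'}\PP\big(E(Q,Q')\big)\le N^{sh/2}-1$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that the costs in $\R^d\setminus F^{(n+h-3)}$ of all paths in $7Q'$ of diameter at least $|Q'|$ are bounded away from $0$. It depends only on the core of $Q''$. By $(\mathrm B_s)$, its probability is at least some $\beta>0$ independent of $h$.

We claim that on $\mathcal B$, $\delta_G(a,b)=0$ implies $\delta_{G^\circ}(a,b)=0$. Consider a path from $a$ to $b$ of very small cost in $G$ that meets $5Q'$. It crosses $7Q'\setminus5Q'$ before its first and after its last visit to $5Q'$. On $\mathcal B$, both crossings must meet void cubes of level $n+h-3$. These two cubes intersect, because $7|Q'|<|Q''|$, and their interiors lie in $G^\circ$. As $s>0$, the middle of the path can be replaced by a path of cost $0$ through them. Outside $5Q'$ the sets $G$ and $G^\circ$ agree, so the claim follows.

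Thus on $E(Q,Q')\cap\mathcal B$ the cube $Q''$ carries a descendant of a type occurring at $Q$. Given all marks outside the core of $Q''$, both events are preserved by retaining more cubes. By Harris' inequality the sum is at most $\beta^{-1}N^{3d}\,\EE Z^*_{h-3}$. Apply Lemma \ref{lem:growth} with $z=N^{s/4}$.
\end{proof}

\begin{proposition}\label{prop:robust}
If $(\mathrm B_s)$ holds at $p$ for some $s\in(0,1)$, then $p>p_*$.
\end{proposition}

\begin{proof}
Declare each cube \emph{extra} with probability $\varepsilon$, independently of everything else. For a finite set $S$ of extra cubes, let $G^S$ arise from $G$ by removing the cubes of $S$ as well. We will show that the extra cubes which matter have a small total cost.

Let $Q$ have level $n$, and consider only the extra cubes in $5Q$ of levels $n+1,\dots,n+m$. Call such a cube $X\subseteq Q$ \emph{relevant} if there are a state, a set $S$ of such cubes, and points $x,y\in X$ with
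\[
\delta_{G^S}(x,y)>0,\qquad\delta_{G^S}\big(x,\partial(5Q)\big)=\delta_{G^S}\big(y,\partial(5Q)\big)=0.
\]
Let $W_m(Q):=\sum_{X\text{ relevant}}|X|^s$, with $W_m:=0$ for $m\le0$.

\smallskip\noindent\textit{Step 1: Only relevant cubes are needed.} Let $G$ arise from a labelling of the level $k$ cubes in which all but finitely many are solid. Let $S$ consist of extra cubes of levels $k+1,\dots,k+m$, and suppose that $\delta_{G^S}(x,y)=0$. Put $\Sigma:=\sum_{K\text{ live}}W_m(K)$, summing over level $k$. We claim that for every $t>0$ there is a path from $x$ to $y$, of cost less than $t$ in $G^S$, all of whose subpaths at distance more than $3N^{-k}$ from $\{x,y\}$ have cost at most $\Sigma+t$ in $G$.

We may assume that $S$ is minimal with $\delta_{G^S}(x,y)=0$. Let $X\in S$, and let $K$ be its level $k$ ancestor, which is live. For $\delta:=\delta_{G^{S\setminus\{X\}}}$ we have $\delta(x,y)>0$, so all paths from $x$ to $y$ that are cheap enough in $G^S$ meet $X$. By compactness there are $x',y'\in X$ with $\delta(x,x')=\delta(y,y')=0$. If $X$ has a point at distance more than $3N^{-k}$ from $\{x,y\}$, then $x,y\notin5K$, and $x',y'$ show that $X$ is relevant for $K$. The claim follows, since $G^S\subseteq G\cup\bigcup S$.

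\smallskip\noindent\textit{Step 2: Relevant cubes force the events $E(Q,Q')$.} Fix $h$ as in Lemma \ref{lem:arms}, a number $0<\kappa<c_0N^{-sh}$, and $m$. For $Q'\subset Q''\subset Q\subseteq Q_0$ as above, call $(Q,Q')$ \emph{bad} if one of the following holds.
\begin{enumerate}[(a)]
\item Some cube in $5Q$ of level $n+1,\dots,n+h$ is extra.
\item $\sum_KW_{m-n-h}(K)\ge\kappa|Q|^s$, where $K$ runs over the level $n+h$ cubes in $5Q$ that are not contained in $3Q''$.
\item For some state, gates $a$ of $Q$ and $a'$ of $Q''$ satisfy $0<\delta_{G\setminus3Q''}(a,a')<\kappa|Q|^s$.
\end{enumerate}
These conditions involve no cube of level greater than $n+h$ in $5Q'$; in (b), note that $5K\cap5Q'=\emptyset$.

Suppose that $(Q,Q')$ is not bad, and that $X\subsetneq Q'$ is relevant for $Q_0$. Let $S,x,y$ be as in the definition, and let $\delta$ be the corresponding pseudometric. We show that $E(Q,Q')$ occurs. Give $Q$ the state induced when $S$ is removed, and from now on let $G$ be the open set of $Q$ in this state.

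Cheap paths from $x$ to $\partial(5Q_0)$ cross $5Q\setminus3Q''$. By compactness there are $x_1\in\partial(3Q'')$ and $x_2\in\partial(5Q)$ with $\delta(x,x_1)=0$ and $\delta_{G^S\setminus3Q''}(x_1,x_2)=0$. Since (a) fails, Step 1 applies to $x_1,x_2$, with $k=n+h$ and with $3Q''$ made solid. As $3N^{-k}<|Q''|/2$ and (b) fails, the resulting path has a subpath of cost less than $\kappa|Q|^s$ in $G\setminus3Q''$ which contains long paths in both $A(Q'')$ and $A(Q)$.

This subpath passes gates $a'$ of $Q''$ and $a$ of $Q$. Since (c) fails, $\delta_{G\setminus3Q''}(a,a')=0$. Letting $t\to0$ in Step 1, we can also arrange $\delta(x,a)=0$. In the same way $y$ yields $b'$ and $b$. Finally $\delta_{G^\circ}(a,b)\ge\delta(a,b)=\delta(x,y)>0$, as required.

\smallskip\noindent\textit{Step 3: Induction on $m$.} Put $C_1:=hN^{dh}\sum_{j\ge0}N^{-shj/2}$. We claim that, for small $\varepsilon$,
\begin{equation}\label{eq:W}
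\EE W_m(Q_0)\le C_1\varepsilon\qquad\text{for all }m.
\end{equation}
Choose $\kappa$ so that (c) has probability at most $N^{-dh}/2$. If \eqref{eq:W} holds for all smaller $m$, then by scaling and Markov's inequality (a) and (b) have probability at most $C\varepsilon$, with $C$ independent of $m$. So for small $\varepsilon$, Lemma \ref{lem:arms} gives
\[
\sum_{Q'}\PP\big(E(Q,Q')\text{ occurs or }(Q,Q')\text{ is bad}\big)\le N^{sh/2}.
\]
Let $X$ be relevant, with level in $(jh,(j+1)h]$. By Step 2, the event just estimated occurs for each of the $j$ consecutive pairs among its ancestors of levels $0,h,\dots,jh$. These $j$ events and the event that $X$ is extra are independent. Hence
\[
\EE W_m(Q_0)\le\sum_{j\ge0}N^{shj/2}\cdot hN^{dh}\cdot\varepsilon N^{-shj}=C_1\varepsilon.
\]

\smallskip\noindent\textit{Step 4:} Give $Q_0$ the state in which all cubes are live. With some probability $\beta_0>0$, all long paths have cost at least $c_0$ in $G$. By \eqref{eq:W}, with probability at least $1-C\varepsilon$ no cube in $5Q_0$ of level $1$, $2$ or $3$ is extra, and $\sum_KW_{m-3}(K)<c_0$, summing over the level $3$ cubes in $5Q_0$. On both events, Step 1 with $k=3$ shows that the removed and extra cubes of levels up to $m$ do not open a path across $A(Q_0)$. Indeed, such a path would yield a long path of cost less than $c_0$ in $G$.

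Take $C\varepsilon<\beta_0$ and let $m\to\infty$. With positive probability, the limit set with parameter $p(1-\varepsilon)$ meets every path across $A(Q_0)$. By Lemma \ref{lem:steer}, $(\mathrm B_0)$ holds at $p(1-\varepsilon)$. So $p>p_*$.
\end{proof}

Hence at $p_*$ there are arbitrarily cheap paths for every $s>0$. It remains to control their lengths.

\begin{lemma}\label{lem:length}
At $p=p_*$, the hypothesis of Lemma \ref{lem:straight} holds for every $s\in(0,1)$.
\end{lemma}

\begin{proof}
Write $c(\gamma)$ for the $s$-cost. For $M\ge3$ and $w\ge1$, let $\cA_w$ be the event that some path from $0$ to $e_1$ in $B(0,3)$ has $\ell(\gamma)+w\,c(\gamma)<M$. The straight segment shows that $\cA_1$ is sure. The events decrease in $w$. So it suffices to choose $M$ such that $\PP(\cA_w)\ge1-\eta_0$ always implies $\PP(\cA_{2w})\ge1-\eta_0$.

Apply Lemma \ref{lem:net} to $\cA_w$. A good level $k$ edge provides a path with $\ell+wc<MN^{-sk}$. Hence there are $n_1$ and $C_2$, independent of $w$ and $M$, such that the following holds with probability at least $1-\eta_0/2$: any $x,y\in B(0,2)$ with $\|x-y\|\le N^{-n_1}$ are joined in $B(0,3)$ by a path with
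\begin{equation}\label{eq:detour}
\ell+wc\le C_2M\|x-y\|^{s/2}.
\end{equation}
Put $t:=\min\big(N^{-n_1s/2},1/(4C_2)\big)$. By Proposition \ref{prop:robust}, $(\mathrm B_{s/2})$ fails. By Lemmas \ref{lem:steer} and \ref{lem:jumps}, almost surely $0$ and $e_1$ are joined in $B(0,2)$ by a polygonal chain whose jumps satisfy $\sum(\diam I_i)^{s/2}<t$. Choose $M$ so that, with probability at least $1-\eta_0/2$, some such chain is shorter than $M/2$. Replacing its jumps by the paths \eqref{eq:detour}, we obtain $\ell+2wc<M/2+2C_2Mt\le M$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Part (i) is in Theorem \ref{thm:sub}. For (iii), the function $\delta_{\R^d\setminus F}(\cdot,x_0)$ with $x_0\notin Q_0$ is $s$-H\"older and locally constant off $F$. It is nonconstant by Proposition \ref{prop:threshold}(iii) and Remark \ref{rem:barrier}. Being bounded, it is also H\"older with every smaller exponent.

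Let $p=p_*$. The first statement of (ii) follows from Corollary \ref{cor:stair} and Theorem \ref{thm:LS}. By Lemmas \ref{lem:length}, \ref{lem:straight} and \ref{lem:jumps}, almost surely the following holds for all $x,y$, all $\varepsilon>0$ and all rational $s\in(0,1)$. Some polygonal chain from $x$ to $y$, of length less than $|x-y|+\varepsilon$, misses $F$ except for jumps with $\sum(\diam I_i)^s<\varepsilon$.

If $f$ is locally $s$-H\"older and intrinsically $L$-Lipschitz off $F$, then the distance of $f(x)$ and $f(y)$ is at most $L(|x-y|+\varepsilon)+C\varepsilon$. So $f$ is $L$-Lipschitz.

Finally, regard $\gamma_0:=[x,y]$ as a single jump. Obtain $\gamma_j$ from $\gamma_{j-1}$ by replacing each jump by a chain as above, at most $1+\varepsilon2^{-j}$ times as long, so that the new jumps together satisfy $\sum(\diam I_i)^{1/(j+1)}<2^{-j}$. The $\gamma_j$ converge to a path $\gamma$ of length at most $e^\varepsilon|x-y|$. For each $j$, the set $\gamma\cap F$ lies in the arcs that replace the jumps of $\gamma_j$, and each arc is at most $e^\varepsilon$ times as long as its jump. Hence $\dim_H(\gamma\cap F)=0$.
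\end{proof}

A compact planar set is \emph{conformally removable} if every homeomorphism of the sphere that is conformal off the set is a M\"obius map. The \emph{topological Hausdorff dimension} \cite{BBE} of a space is the least $t$ for which it has a basis whose boundaries have Hausdorff dimension at most $t-1$.

\begin{corollary}
Let $d=2$. Then $p_*=p_c$. Almost surely on $\{F\ne\emptyset\}$, each of the following is equivalent to $p<p_c$:
\begin{itemize}
\item $F$ is permeable;
\item $F$ is conformally removable;
\item $F$ contains no Sierpi\'nski carpet.
\end{itemize}
At $p=p_c$, the topological Hausdorff dimension of $F$ is $1$.
\end{corollary}

\begin{proof}
For $p<p_*$, almost straight paths along the sides of small rational squares enclose every point and miss $F$. So $F$ is totally disconnected. It is conformally removable by Theorem \ref{thm:sub} with $q=2$ and Weyl's lemma.

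For $p\ge p_*$, the set $F$ separates the plane by Remark \ref{rem:barrier}, so it has a nontrivial component. This is a carpet by Theorem \ref{thm:carpet}, and no Sierpi\'nski carpet is conformally removable \cite{Nt21}. Permeability is decided by Theorem \ref{thm:main}.

At $p_*$, the paths of Theorem \ref{thm:main}(ii) along the sides of small squares give a basis whose boundaries have Hausdorff dimension $0$. So the topological Hausdorff dimension is at most $1$, and a nontrivial component forces equality.
\end{proof}

\begin{remark}
At $p_*$ there are staircase functions, but none is H\"older continuous with any exponent. Our proof gives no modulus of continuity for them, and it would be interesting to know whether a negative power of $\log(1/r)$ is possible. It would also be interesting to adapt Lemma \ref{lem:branch}, which compares no two values of the parameter, to $\mathrm{SLE}_\kappa$. There, carpets are conjectured to be present at a critical value of $\kappa$ \cite{LZ}.
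\end{remark}

\end{document}
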